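\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbb I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\bK}{\mathbb K}
\newcommand{\bk}{\mathbf k}
\newcommand{\ff}{\mathbf f}
\newcommand{\pf}{{}'\mathbf f}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\iLa}{\Lambda^\imath}
\newcommand{\iH}{\widetilde{\mathcal H}(Q,\tau)}
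\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\tk}{\widetilde k}
\newcommand{\hE}{\widehat E}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Prim}{Prim}

\begin{document}

\title[Hall algebras and quantum symmetric pairs of symmetrizable type]{Hall algebras and quantum symmetric pairs of symmetrizable Kac-Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach an $\imath$Hall algebra to any valued quiver with an involution that is allowed to reverse arrows, and we identify the whole of this algebra with a universal $\imath$quantum group. It follows that every quasi-split universal $\imath$quantum group of symmetrizable Kac-Moody type embeds in an $\imath$Hall algebra, with the generators $B_i$ sent to multiples of the simple modules. This extends the theorems of Lu-Wang and Lu-Shang, which require a symmetric Cartan matrix with all $c_{i,\tau i}$ even.
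\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $\imath$quantum groups of Letzter \cite{Let99} and Kolb \cite{Ko14} are the coideal subalgebras occurring in quantum symmetric pairs. They are central reductions of the universal $\imath$quantum groups $\tUi$ of Lu and Wang \cite{LW22}. A quasi-split $\tUi$ is determined by a symmetrizable generalized Cartan matrix $C=(c_{ij})$ and a diagram involution $\tau$.

Building on \cite{Rin90,Gr95,Br13,Gor18,LP21}, Lu and Wang associated an $\imath$Hall algebra to a quiver with an involutive automorphism. They proved that it contains $\tUi$, first for Dynkin quivers \cite{LW22} and then for virtually acyclic ones \cite{LW23}. Lu and Shang \cite{LS23} extended this to all quivers without loops.

Three restrictions remain in these results. First, $C$ must be symmetric. Second, every $c_{i,\tau i}$ must be even, which already excludes the finite type $\mathrm{AIII}_{2r}$; no autoequivalence of a hereditary category can avoid this (Remark \ref{rem:parity}). Third, only the composition subalgebra of a quiver without loops is described, and an extension to Borcherds-Cartan matrices is called for in \cite[\S1.4]{LW23}. Algebraic models of $\tUi$ that need neither symmetry nor parity are available, namely the star products of Kolb and Yakimov \cite{KY20} and the iHopf algebras of Chen, Lu, Pan, Ruan and Wang \cite{CLPRW}. To our knowledge, no Hall algebra realization in that generality has been given.

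We remove all three restrictions. To a valued quiver $Q$, with an involution $\tau$ of its underlying graph, we attach an $\imath$Hall algebra $\iH$. Theorem \ref{thm:whole} states that \emph{the whole of $\iH$ is a quasi-split universal $\imath$quantum group}, with generators indexed by a basis of the primitive elements of the Ringel-Hall algebra of $Q$. Loops and cycles are allowed. This is an $\imath$analogue of the theorem of Sevenhant and Van den Bergh \cite{SV01}. Theorem \ref{thm:KM} deduces that \emph{for every symmetrizable $C$ and every $\tau$ there is an embedding $\tUi\to\iH$} sending $B_i$ to a multiple of $[S_i]$. It is an isomorphism in finite type, and it contains the theorem of \cite{LS23}. Satake diagrams with black nodes are not treated here.

The main new ingredient is the definition of $\iH$. On arrows reversed by $\tau$ we impose no commutation relation with the differential. Instead, in the Ringel-Hall algebra of the resulting category, we identify homotopic modules up to a value of an additive character. The multiplication is then governed by a Fourier kernel, and no $\imath$Serre relation has to be checked.

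Fourier transforms for Hall algebras go back to Lusztig \cite{Lus93} and Sevenhant-Van den Bergh \cite{SV99}. Lu and Pan \cite{LPan} used them to compare orientations of Dynkin $\imath$quivers. Arrow-reversing involutions also occur in Young's Hall modules \cite{Yo16} and in the Coulomb branch constructions of \cite{SSWX}.

Section \ref{sec:Hall} constructs $\iH$ and its Hall basis. Section \ref{sec:QG} describes $\imath$quantum groups in the generality that we need. The multiplication of $\iH$ is computed in Section \ref{sec:mult}, and the two algebras are compared in Section \ref{sec:main}.

\section{Valued $\imath$quivers and $\imath$Hall algebras}
\label{sec:Hall}

We fix $\bk=\mathbb F_q$, an algebraic closure of $\bk$, and a nontrivial additive character $\psi:\bk\to\C^\times$. Hall algebras and quantum groups are taken over $\C$, and $v=\sqrt q>0$.

\subsection{Valued $\imath$quivers}

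A \emph{valued quiver} $Q$ is a finite quiver, with vertex set $\I$ and arrow set $Q_1$, together with positive integers $d_i$ $(i\in\I)$ and $d_h$ $(h\in Q_1)$ such that $d_i$ and $d_j$ divide $d_h$ for each $h:i\to j$. Let $\bk_i$ and $\bk_h$ be the extensions of $\bk$ of degrees $d_i$ and $d_h$.

\begin{definition}
A \emph{valued $\imath$quiver} $(Q,\tau)$ is a valued quiver with involutions $\tau$ of $\I$ and of $Q_1$ preserving the valuations, and a $\tau$-stable partition $Q_1=Q_1^+\sqcup Q_1^-$, such that for $h:i\to j$ we have
\[
\tau h:\tau i\to\tau j\quad\text{if }h\in Q_1^+,\qquad\qquad
\tau h:\tau j\to\tau i\quad\text{if }h\in Q_1^-.
\]
\end{definition}

The $\imath$quivers of \cite{LW22,LW23,LS23} are those with $Q_1^-=\emptyset$ and all valuations equal to $1$.

Let $\alpha_i$ $(i\in\I)$ be the standard basis of $\Z^\I$. For $\alpha,\beta\in\Z^\I$ put
\begin{gather*}
\alpha\cdot\beta=\sum_i d_i\,\alpha(i)\beta(i),\qquad
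e^\pm(\alpha,\beta)=\sum_{(h:i\to j)\in Q_1^\pm}d_h\,\alpha(i)\beta(j),\qquad e=e^++e^-,\\
\langle\alpha,\beta\rangle=\alpha\cdot\beta-e(\alpha,\beta),\qquad
(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle .
\end{gather*}
Then
\begin{equation}\label{eq:etau}
e^+(\tau\alpha,\tau\beta)=e^+(\alpha,\beta),\qquad e^-(\tau\alpha,\tau\beta)=e^-(\beta,\alpha).
\end{equation}
So the form $(\cdot,\cdot)$ is $\tau$-invariant, although $\langle\cdot,\cdot\rangle$ need not be. If $Q$ has no loops, then $c_{ij}=(\alpha_i,\alpha_j)/d_i$ defines a symmetrizable generalized Cartan matrix, called the Cartan matrix of $Q$.

\begin{lemma}\label{lem:exist}
Let $C$ be a generalized Cartan matrix with symmetrizer $(d_i)$, and let $\tau$ be an involution of $\I$ with $c_{\tau i,\tau j}=c_{ij}$ and $d_{\tau i}=d_i$. Then these data come from an acyclic valued $\imath$quiver.
\end{lemma}

\begin{proof}
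Order $\I$ totally. For $i<j$ with $c_{ij}\ne0$ draw one arrow $h:i\to j$, with $d_h=-d_ic_{ij}=-d_jc_{ji}$. Let $\tau h$ be the arrow joining $\tau i$ and $\tau j$, and put $h$ in $Q_1^+$ exactly when $\tau i<\tau j$.
\end{proof}

\subsection{Modules and Ringel-Hall algebras}

Let $V=(V_i)_{i\in\I}$ be a family of finite-dimensional $\bk_i$-spaces. In any formula involving an arrow $h$, spaces and maps are understood to be extended to $\bk_h$, and $\Tr$ denotes the trace over $\bk$. A \emph{representation} $(V,x)$ of $Q$ is given by $\bk_h$-linear maps $x_h:V_i\to V_j$, for $h:i\to j$. The representations form a hereditary category $\rep(Q)$, with Euler form $\langle\cdot,\cdot\rangle$ on dimension vectors. We do not require nilpotency. Let $S_i$ be the representation of dimension vector $\alpha_i$ with $x=0$.

A \emph{twisted map} $V\to V'$ is a family of $\bk_i$-linear maps $V_i\to V'_{\tau i}$. A \emph{$\iLa$-module} is a triple $X=(V,x,\ep)$, where $(V,x)\in\rep(Q)$ and $\ep:V\to V$ is a twisted map such that
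\begin{equation}\label{eq:rel}
\ep^2=0,\qquad \ep x_h=x_{\tau h}\ep\quad(h\in Q_1^+).
\end{equation}
Nothing is required for $h\in Q_1^-$. The $\iLa$-modules form an abelian category, in which we regard $\rep(Q)$ as the subcategory where $\ep=0$. For $\gamma\in\N^\I$ let $\E_\gamma$ be the module $T\oplus\ep T$, where $T$ has dimension vector $\gamma$, $\ep$ is injective on $T$, and $x=0$. We write $\E_i=\E_{\alpha_i}$.

Let $\cH(\iLa)$ be the twisted Ringel-Hall algebra of this category. It has a basis of isomorphism classes. For $X,Y$ of dimension vectors $\alpha,\beta$, the product is
\begin{equation}\label{eq:prod}
[X]*[Y]=v^{\langle\alpha,\beta\rangle}\sum_{[Z]}\frac{|\Ext^1(X,Y)_Z|}{|\Hom(X,Y)|}[Z]
=v^{-\alpha\cdot\beta-e(\alpha,\beta)}\sum_{Z}[Z].
\end{equation}
The last sum runs over all block triangular module structures $Z$ on $Y\oplus X$ with submodule $Y$ and quotient $X$. The two expressions agree because the group $\bigoplus_i\Hom_{\bk_i}(X_i,Y_i)$, of order $q^{\alpha\cdot\beta}$, acts on these structures with orbit set $\Ext^1(X,Y)$ and stabilizers $\Hom(X,Y)$.

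The same formula in $\rep(Q)$ defines the Ringel-Hall algebra $\cH(Q)$, whose product we denote by $\circ$.

\subsection{The homotopy ideal}

A \emph{homotopy} on $X=(V,x,\ep)$ is a pair $(y,z)$ of families of $\bk_h$-linear maps
\[
y_h:V_i\to V_{\tau j},\qquad z_h:V_{\tau i}\to V_j\qquad(h:i\to j),
\]
such that $z_h=y_{\tau h}$ for $h\in Q_1^+$. The triple $X^{y,z}=(V,x+\ep y+z\ep,\ep)$ again satisfies \eqref{eq:rel}. Put
\[
\vartheta_X(y,z)=\sum_{h\in Q_1^-}\Big(\Tr(y_{\tau h}\ep x_h)+\Tr\big((x_{\tau h}+\ep y_{\tau h})\ep z_h\big)\Big)\in\bk .
\]
Let $\cJ\subset\cH(\iLa)$ be the linear span of all the elements
\begin{equation}\label{eq:J}
[X^{y,z}]-\psi\big(\vartheta_X(y,z)\big)[X].
\end{equation}

\begin{proposition}
The subspace $\cJ$ is a two-sided ideal.
\end{proposition}

\begin{proof}
Let $Y$ be a module, and extend $y,z$ by zero to block diagonal maps on $Y\oplus X$. Then $Z\mapsto Z^{y,z}$ is a bijection from the structures occurring in $[X]*[Y]$ to those occurring in $[X^{y,z}]*[Y]$, with inverse given by $(-y,-z)$. The trace of a block triangular map depends only on its diagonal blocks, so $\vartheta_Z(y,z)=\vartheta_X(y,z)$. By \eqref{eq:prod}, the product of \eqref{eq:J} with $[Y]$ is a multiple of $\sum_Z\big([Z^{y,z}]-\psi(\vartheta_Z(y,z))[Z]\big)$, which lies in $\cJ$. Multiplication on the other side is handled in the same way.
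\end{proof}

Call $X$ \emph{admissible} if all $x_h$ preserve $\Ker\ep$ and $\im\ep$. This is automatic for $h\in Q_1^+$. An admissible module has a \emph{homology} $H(X)=\Ker\ep/\im\ep\in\rep(Q)$ and a \emph{rank} $\gamma(X)$, the dimension vector of $V/\Ker\ep$.

Choose a decomposition $V=\im\ep\oplus V^0\oplus V^1$ with $\Ker\ep=\im\ep\oplus V^0$, and let $\pi$ be the projection onto $V^0$. Let $\varrho$ be the twisted map that inverts $\ep:V^1\to\im\ep$ and vanishes on $V^0\oplus V^1$. Thus $1=\pi+\ep\varrho+\varrho\ep$. For admissible $X$ define
\[
W(X)=\sum_{h\in Q_1^-}\Tr(\varrho\,x_{\tau h}\,\ep\,x_h).
\]
Each summand is the trace of $\bar\ep^{\,-1}x_{\tau h}\bar\ep x_h$ on a component of $V/\Ker\ep$, where $\bar\ep:V/\Ker\ep\to\im\ep$ is induced by $\ep$. So $W(X)$ does not depend on the decomposition.

\begin{proposition}\label{prop:basis}
The classes $[M\oplus\E_\gamma]$, for $[M]$ an isomorphism class in $\rep(Q)$ and $\gamma\in\N^\I$, form a basis of $\cH(\iLa)/\cJ$. In this quotient,
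\begin{equation}\label{eq:normal}
[X]=\begin{cases}\psi(W(X))\,[H(X)\oplus\E_{\gamma(X)}]&\text{if $X$ is admissible},\\ 0&\text{otherwise}.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
The map $\ep y+z\ep$ sends $\Ker\ep$ into $\im\ep$. Hence homotopies preserve admissibility, homology and rank. For admissible $X$ we have $\ep x_h\varrho\ep=\ep x_h$ and $\ep\varrho x_h\ep=x_h\ep$, so
\begin{align*}
W(X^{y,0})-W(X)&=\sum_{h\in Q_1^-}\Tr(\varrho\ep y_{\tau h}\ep x_h)=\sum_{h\in Q_1^-}\Tr(y_{\tau h}\ep x_h),\\
W(X^{0,z})-W(X)&=\sum_{h\in Q_1^-}\Tr(\varrho x_{\tau h}\ep z_h\ep)=\sum_{h\in Q_1^-}\Tr(x_{\tau h}\ep z_h).
\end{align*}
Here only the components in $Q_1^-$ are changed, since the others do not affect $W$. Applying these two formulas in succession gives
\begin{equation}\label{eq:Wshift}
W(X^{y,z})=W(X)+\vartheta_X(y,z).
\end{equation}
Therefore the linear endomorphism of $\cH(\iLa)$ that sends $[X]$ to the right-hand side of \eqref{eq:normal} kills $\cJ$. It fixes each $[M\oplus\E_\gamma]$, so these classes are linearly independent modulo $\cJ$. It remains to prove \eqref{eq:normal}.

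Suppose that $\ep x_hu\neq0$ for some $h\in Q_1^-$ and $u\in\Ker\ep$. Take the homotopy whose only nonzero component is $y_{\tau h}=l(\cdot)u$, for a $\bk_h$-linear form $l$. It leaves $X$ unchanged, and $\vartheta_X=\Tr_{\bk_h/\bk}\,l(\ep x_hu)$ takes every value in $\bk$ as $l$ varies. Hence $[X]\in\cJ$. If instead $x_h\ep u\notin\im\ep$ for some $u$, argue in the same way with $z_{\tau h}=l(\cdot)u$, where $l$ vanishes on $\im\ep$.

Now let $X$ be admissible, and put $X_0=(V,\pi x\pi,\ep)\cong H(X)\oplus\E_{\gamma(X)}$. Define
\begin{align*}
y_h&=x_{\tau h}\varrho+\varrho x_h\pi,& z_h&=y_{\tau h}&&(h\in Q_1^+),\\
y_h&=\varrho x_h(1-\varrho\ep),& z_h&=x_h\varrho&&(h\in Q_1^-).
\end{align*}
From $1=\pi+\ep\varrho+\varrho\ep$, \eqref{eq:rel} and admissibility, we get $\ep y_h+z_h\ep=x_h-\pi x_h\pi$ in both cases. So $X=X_0^{y,z}$. Since $W(X_0)=0$, formula \eqref{eq:Wshift} gives $[X]=\psi(W(X))[X_0]$ modulo $\cJ$.
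\end{proof}

\subsection{$\imath$Hall algebras}

\begin{lemma}\label{lem:E}
Let $X$ be admissible, of dimension vector $\alpha$ and rank $\delta$. In $\cH(\iLa)/\cJ$ we have
\begin{align*}
[X]*[\E_\gamma]&=v^{\langle\alpha,\gamma-\tau\gamma\rangle+2e^-(\delta,\gamma)}[X\oplus\E_\gamma],\\
[\E_\gamma]*[X]&=v^{\langle\tau\gamma-\gamma,\alpha\rangle+2e^-(\delta,\gamma)}[X\oplus\E_\gamma].
\end{align*}
\end{lemma}

\begin{proof}
Write $\E_\gamma=T\oplus\ep T$. In a structure $Z$ occurring in $[X]*[\E_\gamma]$, let $\eta$ and $\xi_h$ be the off-diagonal blocks of $\ep$ and $x_h$. The condition on $\eta$ is $\ep\eta+\eta\ep=0$. The component of $\eta$ with values in $\ep T$ is arbitrary and determines the other one, which gives $q^{\alpha\cdot\gamma}$ choices. Since $\ep\varrho+\varrho\ep=1$ on $\E_\gamma$, we have $\eta=\ep(\varrho\eta)-(\varrho\eta)\ep$. So a unipotent change of basis makes $\eta$ zero, and all choices of $\eta$ contribute equally.

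Let $\eta=0$. For $h\in Q_1^+$, the components of the $\xi_h$ with values in $\ep T$ are arbitrary and determine the others by \eqref{eq:rel}. This gives $q^{e^+(\alpha,\tau\gamma)}$ choices. The module $Z$ is admissible exactly when $\xi_h(\Ker\ep)\subset\ep T$ for all $h\in Q_1^-$, which gives $q^{e^-(\alpha,\tau\gamma)+e^-(\delta,\gamma)}$ choices. Each admissible $Z$ has the same homology, rank and value of $W$ as $X\oplus\E_\gamma$. By \eqref{eq:prod} and \eqref{eq:normal}, the first formula holds with the exponent
\[
-\alpha\cdot(\gamma+\tau\gamma)-e(\alpha,\gamma+\tau\gamma)+2\alpha\cdot\gamma+2e(\alpha,\tau\gamma)+2e^-(\delta,\gamma),
\]
which is the stated one.

In the second product, $\eta$ and the $\xi_h$ for $h\in Q_1^+$ are determined by their restrictions to $T$, which are arbitrary. Again $\eta$ can be made zero, and admissibility then means $\xi_h(\ep T)\subset\im\ep$ for $h\in Q_1^-$. The three counts are now $q^{\tau\gamma\cdot\alpha}$, $q^{e^+(\gamma,\alpha)}$ and $q^{e^-(\gamma,\alpha)+e^-(\tau\gamma,\tau\delta)}$. The formula follows from \eqref{eq:prod} and \eqref{eq:etau}.
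\end{proof}

Put $\bK_\gamma=v^{\omega(\gamma)}[\E_\gamma]$, where
\begin{equation}\label{eq:omega}
\omega(\gamma)=e^-(\gamma,\gamma)+\tfrac12(\gamma,\tau\gamma)-\langle\gamma,\tau\gamma\rangle
=e^-(\gamma,\gamma)+\tfrac12\big(e^-(\gamma,\tau\gamma)-e^-(\tau\gamma,\gamma)\big).
\end{equation}
By Lemma \ref{lem:E} and \eqref{eq:etau}, $[\E_\delta]*[\E_\gamma]=v^n[\E_{\delta+\gamma}]$ with
\[
n=e^-(\delta,\gamma)+e^-(\gamma,\delta)+e^-(\gamma,\tau\delta)-e^-(\tau\delta,\gamma)=\omega(\delta+\gamma)-\omega(\delta)-\omega(\gamma).
\]
Writing $|a|$ for the dimension vector of a homogeneous element $a$, we obtain
\begin{equation}\label{eq:KK}
\bK_\delta*\bK_\gamma=\bK_{\delta+\gamma},\qquad \bK_\gamma*a=v^{(\tau\gamma-\gamma,|a|)}\,a*\bK_\gamma .
\end{equation}
By Proposition \ref{prop:basis} and Lemma \ref{lem:E}, the $\bK_\gamma$ are not zero divisors, so we may invert them.

\begin{definition}
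The \emph{$\imath$Hall algebra} of $(Q,\tau)$ is
\[
\iH=\big(\cH(\iLa)/\cJ\big)\big[\bK_\gamma^{-1}\mid\gamma\in\N^\I\big].
\]
\end{definition}

It is $\Z^\I$-graded, and it has the \emph{Hall basis}
\begin{equation}\label{eq:Hallbasis}
\big\{\bK_\gamma*[M]\ \big|\ \gamma\in\Z^\I,\ [M]\text{ an isomorphism class in }\rep(Q)\big\}.
\end{equation}
We regard $\cH(Q)$ as a subspace of $\iH$.

\begin{remark}\label{rem:LW}
Suppose that $Q_1^-=\emptyset$ and that all valuations are $1$. Then $\psi$ plays no role. The $\imath$Hall algebra of \cite{LW23,LS23} is built from the nilpotent $\iLa$-modules, with the product \eqref{eq:prod}. Its defining relations are $[K]=[K']$ for $K,K'$ of finite projective dimension and of equal rank, and $[L]=[K\oplus M]$ for exact sequences $0\to K\to L\to M\to0$ with $K$ of finite projective dimension. Such $K$ have zero homology \cite[Lemma 2.3]{LW23}, so these relations hold in $\iH$ by \eqref{eq:normal}. Comparing the Hall basis of \cite[\S3]{LW23} with \eqref{eq:Hallbasis}, we see that the complexification of that algebra is the subalgebra of $\iH$ spanned by the $\bK_\gamma*[M]$ with $M$ nilpotent.
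\end{remark}

\section{Quantum groups and $\imath$quantum groups}
\label{sec:QG}

For Kac-Moody type and generic $v$, the description of $\tUi$ given in this section is essentially \cite[Theorem B]{CLPRW}; see also \cite[Theorem D]{KY20}. We need it at $v=\sqrt q$ and with imaginary generators, so we give a proof.

\subsection{Quantum groups}

Keep the lattice $\Z^\I$, its symmetric form and its involution. A \emph{generating datum} is a set $P$ with an involution $\tau$, degrees $|p|\in\N^\I\setminus\{0\}$ and scalars $\kappa_p\in\C^\times$, such that $|\tau p|=\tau|p|$ and $\kappa_{\tau p}=\kappa_p$. Inside the form $(\cdot,\cdot)$ and in subscripts of Cartan elements we abbreviate $|p|$ to $p$.

Let $\pf$ be the free algebra on symbols $\theta_p$ $(p\in P)$. It is graded by the multidegree in $\N[P]$, and hence by length and by the degree in $\N^\I$. Give $\pf\otimes\pf$ the product
\begin{equation}\label{eq:twist}
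(a\otimes b)(a'\otimes b')=v^{(|b|,|a'|)}aa'\otimes bb'.
\end{equation}
Let $r:\pf\to\pf\otimes\pf$, $r(a)=\sum a_{(1)}\otimes a_{(2)}$, be the homomorphism with $r(\theta_p)=\theta_p\otimes1+1\otimes\theta_p$. Let $\sigma$ be the anti-automorphism fixing each $\theta_p$.

We use the following standard facts; see \cite[\S1.2]{Lus93} and, for arbitrary diagonal braidings, \cite{He10}. There is a unique symmetric bilinear form on $\pf$ with $\{1,1\}=1$, $\{\theta_p,\theta_{p'}\}=\delta_{pp'}$ and $\{ab,c\}=\{a\otimes b,r(c)\}$. Its radical $\cR$ is a multihomogeneous ideal, stable under $\sigma$ and $\tau$, and $r(\cR)\subset\cR\otimes\pf+\pf\otimes\cR$. Put $\ff=\ff(P)=\pf/\cR$. If $P'\subset P$, then $\ff(P')\subset\ff(P)$.

We also need
\begin{equation}\label{eq:rbar}
\bar r(a)=\sum v^{-(|a_{(1)}|,|a_{(2)}|)}a_{(2)}\otimes a_{(1)}=:\sum a_{[1]}\otimes a_{[2]} .
\end{equation}
This map is coassociative, and it is multiplicative for the product \eqref{eq:twist} with $v$ replaced by $v^{-1}$. Let $\theta_p\otimes\partial_pa$ and $\partial'_pa\otimes\theta_p$ be the components of $\bar r(a)$ with first, respectively second, factor $\theta_p$. For a monomial $a$,
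\[
\partial_pa=\sum_{a=a'\theta_pa''}v^{-(p,|a'|)}a'a'',\qquad
\partial'_pa=\sum_{a=a'\theta_pa''}v^{-(p,|a''|)}a'a''.
\]
All these maps descend to $\ff$.

The algebra $\tU(P)$ is generated by $E_p,F_p$ $(p\in P)$ and two commuting copies $\{K_\gamma\}$, $\{K'_\gamma\}$ of the group $\Z^\I$, subject to
\begin{gather*}
K_\gamma E_p=v^{(\gamma,p)}E_pK_\gamma,\qquad K_\gamma F_p=v^{-(\gamma,p)}F_pK_\gamma,\\
K'_\gamma E_p=v^{-(\gamma,p)}E_pK'_\gamma,\qquad K'_\gamma F_p=v^{(\gamma,p)}F_pK'_\gamma,\\
[E_p,F_{p'}]=\delta_{pp'}\kappa_p(K_p-K'_p),\qquad a(E)=a(F)=0\quad(a\in\cR).
\end{gather*}
Here $a(E)$ is obtained from $a$ by substituting $E_p$ for $\theta_p$. This algebra is a Drinfeld double, and it has the triangular decomposition
\begin{equation}\label{eq:tri}
\ff\otimes\C[\Z^\I\times\Z^\I]\otimes\ff\xrightarrow{\ \cong\ }\tU(P),\qquad a\otimes K_\gamma K'_\delta\otimes b\mapsto a(E)K_\gamma K'_\delta\,b(F);
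\end{equation}
cf. \cite[\S3.2]{Lus93} and \cite{He10}.

\subsection{$\imath$Quantum groups}

The \emph{universal $\imath$quantum group} $\tUi(P)$ is the subalgebra of $\tU(P)$ generated by
\[
B_p=F_p+\hE_p\quad(p\in P),\qquad \tk_\gamma=K_\gamma K'_{\tau\gamma}\quad(\gamma\in\Z^\I),\qquad\text{where }\hE_p=E_{\tau p}K'_p.
\]
It is a right coideal for the usual comultiplication, because
\[
\Delta(B_p)=B_p\otimes K'_p+1\otimes F_p+\tk_{\tau p}\otimes\hE_p.
\]
The defining relations give
\begin{gather}
\tk_\gamma\hE_p=v^{(\tau\gamma-\gamma,p)}\hE_p\tk_\gamma,\qquad \tk_\gamma B_p=v^{(\tau\gamma-\gamma,p)}B_p\tk_\gamma,\label{eq:kB}\\
F_p\hE_{p'}=v^{-(p,p')}\hE_{p'}F_p-\delta_{p',\tau p}\,\kappa_p\big(\tk_p-K'_pK'_{\tau p}\big).\label{eq:FE}
\end{gather}
For multihomogeneous $a$, the element $a(\hE)$ equals $(\tau a)(E)K'_{|a|}$ times a power of $v$ that depends only on the multidegree. So $a(\hE)$ is defined for $a\in\ff$.

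Let $(C,(d_i),\tau)$ be as in Lemma \ref{lem:exist}, with $(\alpha_i,\alpha_j)=d_ic_{ij}$, and put $v_i=v^{d_i}$. The \emph{Kac-Moody datum} is $P=\I$, with $|i|=\alpha_i$ and $\kappa_i=(v_i-v_i^{-1})^{-1}$. In this case $\cR$ is generated by the quantum Serre relations; see \cite[Theorem 33.1.3]{Lus93} for generic $v$, and \cite{SV01,DX02} for $v=\sqrt q$. Thus $\tUi:=\tUi(\I)$ is the quasi-split universal $\imath$quantum group of $(C,\tau)$ at $v=\sqrt q$.

\subsection{A basis of $\tUi(P)$}

Define a linear form $\chi$ on $\pf$ recursively by
\begin{equation}\label{eq:chi}
\chi(1)=1,\qquad\chi(\theta_pa)=\kappa_p\,\chi(\partial_{\tau p}a).
\end{equation}

\begin{lemma}\label{lem:chi}
The form $\chi$ vanishes on $\cR$.
\end{lemma}

\begin{proof}
We first show that $\chi\sigma=\chi$. Unwinding \eqref{eq:chi} expresses $\chi(\theta_{p_1}\cdots\theta_{p_n})$ as a sum over the partitions of $\{1,\dots,n\}$ into pairs $j<l$ with $p_l=\tau p_j$. Each pair contributes a factor $\kappa_{p_j}=\kappa_{p_l}$. Two pairs $j<l$ and $j'<l'$ with $j<j'$ contribute the further factor
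\[
1\ \text{ if }l<j',\qquad v^{-(p_l,p_{j'})}\ \text{ if }j'<l<l',\qquad v^{-(p_l,\,|p_{j'}|+|p_{l'}|)}\ \text{ if }l'<l.
\]
Reversing the word leaves the second factor unchanged, since the form is symmetric. It leaves the third unchanged, since $p_j=\tau p_l$ and $|p_{j'}|+|p_{l'}|$ is $\tau$-invariant. Hence $\chi\sigma=\chi$.

Let $a\in\cR$ be multihomogeneous of length $n$. We prove $\chi(a)=0$ by induction on $n$. We may assume that $n$ is even and positive, as $\chi$ vanishes in odd length. If $b\in\cR$ has length $n-1$, then $\chi(\theta_pb)=0$ by \eqref{eq:chi} and induction, and also $\chi(b\theta_p)=\chi(\theta_p\sigma(b))=0$. So $\chi$ vanishes on the length $n$ part of $\pf_+\cR+\cR\,\pf_+$, where $\pf_+$ is the augmentation ideal.

The antipode of $(\pf,\bar r)$ is given by
\[
S(\theta_{p_1}\cdots\theta_{p_m})=(-1)^m\,v^{-\sum_{j<l}(p_j,p_l)}\,\theta_{p_m}\cdots\theta_{p_1},
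\]
so it preserves $\cR$. We have $\sum S(a_{[1]})a_{[2]}=0$ and
\[
\bar r(a)-a\otimes1-1\otimes a\in\cR\otimes\pf_++\pf_+\otimes\cR.
\]
Hence $a+S(a)\in\pf_+\cR+\cR\,\pf_+$, and $\chi(a+S(a))=0$. As $n$ is even, $S(a)=v^N\sigma(a)$ for some integer $N$. Therefore $(1+v^N)\chi(a)=0$, and $\chi(a)=0$ because $v>0$.
\end{proof}

By Lemma \ref{lem:chi} we can define a linear map $\Xi:\ff\to\tU(P)$ by
\[
\Xi(a)=\sum\chi(a_{[2]})\,a_{[1]}(\hE)\,K'_{|a_{[2]}|}\,a_{[3]}(F).
\]
This is a version of the map $\xi_{\tau,\chi}$ of \cite{CLPRW}.

\begin{proposition}\label{prop:Xi}
The map $\C[\Z^\I]\otimes\ff\to\tU(P)$, $\gamma\otimes a\mapsto\tk_\gamma\Xi(a)$, is injective with image $\tUi(P)$. Moreover, $\Xi(1)=1$ and
\begin{equation}\label{eq:BXi}
B_p\,\Xi(a)=\Xi(\theta_pa)-\kappa_p\,\tk_p\,\Xi(\partial_{\tau p}a).
\end{equation}
\end{proposition}

\begin{proof}
Iterate \eqref{eq:FE}, moving $\tk_p$ to the left and $K'_pK'_{\tau p}$ to the right. For homogeneous $b\in\ff$ this gives
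\begin{equation}\label{eq:Fb}
F_p\,b(\hE)=v^{-(p,|b|)}b(\hE)F_p-\kappa_p\tk_p\,(\partial_{\tau p}b)(\hE)
+\kappa_pv^{-(p,|b|-|\tau p|)}(\partial'_{\tau p}b)(\hE)\,K'_pK'_{\tau p}.
\end{equation}
On the other hand, the twice iterated $\bar r$ sends $\theta_pa$ to
\begin{align*}
\sum\theta_pa_{[1]}\otimes a_{[2]}\otimes a_{[3]}
&+\sum v^{-(p,|a_{[1]}|)}a_{[1]}\otimes\theta_pa_{[2]}\otimes a_{[3]}\\
&+\sum v^{-(p,|a_{[1]}|+|a_{[2]}|)}a_{[1]}\otimes a_{[2]}\otimes\theta_pa_{[3]}.
\end{align*}
Write $\Xi(\theta_pa)=\Sigma_1+\Sigma_2+\Sigma_3$ accordingly. Clearly $\Sigma_1=\hE_p\Xi(a)$.

Expand $F_p\Xi(a)$ by applying \eqref{eq:Fb} to $b=a_{[1]}$. The first term of \eqref{eq:Fb} yields $\Sigma_3$, since $F_pK'_\gamma=v^{-(p,\gamma)}K'_\gamma F_p$. The second yields $-\kappa_p\tk_p\Xi(\partial_{\tau p}a)$, by coassociativity. Coassociativity also gives
\[
\sum\partial'_{\tau p}a_{[1]}\otimes a_{[2]}\otimes a_{[3]}=\sum a_{[1]}\otimes\partial_{\tau p}a_{[2]}\otimes a_{[3]}.
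\]
So the third term yields
\[
\sum v^{-(p,|a_{[1]}|)}\kappa_p\,\chi(\partial_{\tau p}a_{[2]})\,a_{[1]}(\hE)\,K'_{|p|+|a_{[2]}|}\,a_{[3]}(F),
\]
which is $\Sigma_2$ by \eqref{eq:chi}. This proves \eqref{eq:BXi}.

By \eqref{eq:kB} and \eqref{eq:BXi}, the span of the $\tk_\gamma\Xi(a)$ is stable under left multiplication by the generators of $\tUi(P)$. It contains $1$, so it contains $\tUi(P)$. Conversely, \eqref{eq:BXi} shows by induction on length that $\Xi(a)\in\tUi(P)$. Finally, if $a$ has length $n$, then $\tk_\gamma\Xi(a)$ equals $\tk_\gamma a(\hE)$ plus terms of length less than $n$ in the $E_p$. Injectivity therefore follows from \eqref{eq:tri}.
\end{proof}

\begin{remark}\label{rem:Serre}
For the Kac-Moody datum, one may instead define $\tUi$ at $v=\sqrt q$ by specializing its Serre presentation \cite{CLW21}, \cite[Theorem 4.2]{LW23}. This gives the same algebra. Indeed, the algebra so presented maps onto $\tUi(\I)$. The leading terms of its relations are the quantum Serre relations, so it is spanned by the $\tk_\gamma B_{i_1}\cdots B_{i_n}$, where $\theta_{i_1}\cdots\theta_{i_n}$ runs through a monomial basis of $\ff$. These elements are linearly independent in $\tUi(\I)$ by Proposition \ref{prop:Xi}.
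\end{remark}

\section{Multiplication in $\imath$Hall algebras}
\label{sec:mult}

Let $(Q,\tau)$ be any valued $\imath$quiver. By Green's theorem \cite{Gr95} (see \cite[Lecture 1]{Sch12} for hereditary categories), the formula
\[
r([M])=\sum_{U\subset M}v^{\langle|M/U|,|U|\rangle}[M/U]\otimes[U],
\]
summed over all subrepresentations, defines a coassociative map $r:\cH(Q)\to\cH(Q)\otimes\cH(Q)$ which is multiplicative for \eqref{eq:twist}. Moreover, $r$ is adjoint to $\circ$ for the positive definite Hermitian form in which the $[M]$ are orthogonal, with squared norms $|\Aut M|$. We use the notation \eqref{eq:rbar} for $\cH(Q)$ as well.

\subsection{A Fourier pairing}

Let $M,J\in\rep(Q)$ have dimension vectors $\gamma$ and $\tau\gamma$. Let $G(M,J)$ be the set of bijective twisted maps $g:M\to J$ with $gx_h^M=x^J_{\tau h}g$ for all $h\in Q_1^+$. Define
\[
\varphi([M],[J])=v^{-e^-(\gamma,\gamma)}\sum_{g\in G(M,J)}\psi(W(g)),\qquad
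W(g)=\sum_{h\in Q_1^-}\Tr\big(g^{-1}x^J_{\tau h}\,g\,x^M_h\big).
\]
We put $\varphi([M],[J])=0$ if $|J|\ne\tau|M|$, and extend $\varphi$ bilinearly to $\cH(Q)$.

\begin{proposition}\label{prop:phi}
The form $\varphi$ is symmetric and nondegenerate, and
\begin{equation}\label{eq:phimult}
\varphi(a\circ b,c)=\sum\varphi(a,c_{(1)})\,\varphi(b,c_{(2)}).
\end{equation}
\end{proposition}

\begin{proof}
Inversion is a bijection $G(M,J)\to G(J,M)$, and $W(g^{-1})=W(g)$ by cyclicity of the trace and the substitution $h\mapsto\tau h$. Together with \eqref{eq:etau}, this gives symmetry.

Fix $V$ of dimension vector $\gamma$, and let $V'_{\tau i}=V_i$. Then
\[
\varphi([V,x],[V',x'])=v^{-e^-(\gamma,\gamma)}\sum_{g\in GL(V)}\mathcal F(gxg^{-1},x'),
\]
where
\[
\mathcal F(x,x')=\prod_{h\in Q_1^+}\delta_{x_h,x'_{\tau h}}\prod_{h\in Q_1^-}\psi\big(\Tr(x'_{\tau h}x_h)\big).
\]
The matrix $\mathcal F$ is invertible, by Fourier inversion. The functions $\sum_g\delta_{gxg^{-1}}$ attached to distinct isomorphism classes are linearly independent. Hence $\varphi$ is nondegenerate.

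To prove \eqref{eq:phimult}, take $a=[A]$, $b=[B]$ and $c=[J]$, of dimension vectors $\alpha$, $\beta$ and $\tau(\alpha+\beta)$. By \eqref{eq:prod}, the left-hand side is a sum over the off-diagonal blocks $\xi$ of a structure $x$ on $B\oplus A$, and over bijective twisted maps $g:B\oplus A\to J$. Fix $g$, put $u_h=g^{-1}x^J_{\tau h}g$, and sum over $\xi$ first.

For $h\in Q_1^+$ the condition is $x_h=u_h$. It holds for exactly one $\xi_h$ if $u_h$ preserves $B$ and has diagonal blocks $x_h^B,x_h^A$, and for no $\xi_h$ otherwise. For $h\in Q_1^-$, the sum of $\psi(\Tr(u_hx_h))$ over $\xi_h$ vanishes unless $u_h$ preserves $B$, and in that case the summand does not depend on $\xi_h$.

So $g$ contributes only if $U=g(B)$ is a subrepresentation of $J$ and $g$ induces elements $g'\in G(A,J/U)$ and $g''\in G(B,U)$. Its contribution is then $q^{e^-(\alpha,\beta)}\psi(W(g'))\psi(W(g''))$. Each triple $(U,g',g'')$ comes from $q^{\alpha\cdot\beta}$ maps $g$. Thus the left-hand side is $\sum_Uv^n\varphi([A],[J/U])\varphi([B],[U])$, where
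\begin{align*}
n&=-\alpha\cdot\beta-e(\alpha,\beta)-e^-(\alpha,\beta)-e^-(\beta,\alpha)+2e^-(\alpha,\beta)+2\alpha\cdot\beta\\
&=\alpha\cdot\beta-e^+(\alpha,\beta)-e^-(\beta,\alpha)=\langle\tau\alpha,\tau\beta\rangle .
\end{align*}
This is the right-hand side.
\end{proof}

\subsection{A multiplication formula}

The next formula extends \cite[Proposition 3.10]{LW23}. It has the shape of the products studied in \cite{CLR22} and \cite{CLPRW}.

\begin{proposition}\label{prop:mult}
For $a,b\in\cH(Q)$ we have in $\iH$
\[
a*b=\sum v^{-(\gamma,\,|a_{(2)}|+|b_{(1)}|)-\frac12(\gamma,\tau\gamma)}\,\varphi(a_{(1)},b_{(2)})\,\big(a_{(2)}\circ b_{(1)}\big)*\bK_\gamma,
\]
where $\gamma=|a_{(1)}|$ in each summand.
\end{proposition}

\begin{proof}
Let $a=[A]$ and $b=[B]$ have dimension vectors $\alpha$ and $\beta$. A structure $Z$ in \eqref{eq:prod} consists of arbitrary off-diagonal blocks $\xi_h$ and a twisted map $f:A\to B$, the off-diagonal block of $\ep$, with $fx_h^A=x^B_{\tau h}f$ for $h\in Q_1^+$. We have $\Ker\ep=B\oplus\Ker f$ and $\im\ep=\im f$. So $Z$ is admissible exactly when $N=\Ker f$ and $J=\im f$ are subrepresentations. Such maps $f$ correspond to triples $(N,J,g)$ with $g\in G(A/N,J)$, and $W(Z)=W(g)$.

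Fix such a triple, and let $\gamma,\nu,\lambda$ be the dimension vectors of $A/N$, $N$, $B/J$. Thus $\alpha=\nu+\gamma$ and $\beta=\lambda+\tau\gamma$. The rank of $Z$ is $\gamma$, and $H(Z)$ is the extension of $N$ by $B/J$ whose off-diagonal blocks are induced by $\xi$. Each choice of these induced blocks comes from $q^{e(\alpha,\beta)-e(\nu,\lambda)}$ choices of $\xi$. By Lemma \ref{lem:E},
\[
[H(Z)\oplus\E_\gamma]=v^{-\langle\nu+\lambda,\gamma-\tau\gamma\rangle-\omega(\gamma)}[H(Z)]*\bK_\gamma.
\]
By \eqref{eq:prod} and \eqref{eq:normal}, the triple therefore contributes $v^n\psi(W(g))\,([N]\circ[B/J])*\bK_\gamma$, where
\begin{align*}
n&=-\langle\alpha,\beta\rangle+\langle\nu,\lambda\rangle-\langle\nu+\lambda,\gamma-\tau\gamma\rangle-\omega(\gamma)\\
&=\langle\gamma,\nu\rangle+\langle\lambda,\tau\gamma\rangle-(\gamma,\nu+\lambda)-\tfrac12(\gamma,\tau\gamma)-e^-(\gamma,\gamma).
\end{align*}
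In the last line, the first two terms are the exponents in $r([A])$ and $r([B])$, and the last term is the normalization of $\varphi$. Summing over $(N,J,g)$ gives the formula.
\end{proof}

\subsection{Primitive generators}

For $\gamma\ne0$ let $\Prim_\gamma$ be the space of $p\in\cH(Q)_\gamma$ with $r(p)=p\otimes1+1\otimes p$. Let $D_\gamma\subset\cH(Q)_\gamma$ be the span of the products of two elements of nonzero degree. As in \cite{SV01,BG16}, $\Prim_\gamma$ is the orthogonal complement of $D_\gamma$ for Green's Hermitian form. Hence $\cH(Q)_\gamma=\Prim_\gamma\oplus D_\gamma$, and the primitive elements generate $\cH(Q)$.

By Proposition \ref{prop:phi}, $\varphi(\Prim_\gamma,D_{\tau\gamma})=0$, and so $\varphi$ restricts to a perfect pairing between $\Prim_\gamma$ and $\Prim_{\tau\gamma}$. Choose dual bases of these spaces if $\gamma\ne\tau\gamma$, and an orthogonal basis if $\gamma=\tau\gamma$. Rescaling the basis vectors arbitrarily, we obtain a homogeneous basis $P$ of $\bigoplus_\gamma\Prim_\gamma$ and an involution $\tau$ of $P$ such that
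\begin{equation}\label{eq:adapted}
\varphi(p,p')=-\delta_{p',\tau p}\,\kappa_p\,v^{\frac12(p,\tau p)},\qquad\kappa_p=\kappa_{\tau p}\in\C^\times.
\end{equation}
We call such a basis \emph{adapted}. It is a generating datum.

\begin{proposition}\label{prop:prim}
Let $P$ be adapted. Then $\theta_p\mapsto p$ defines an isomorphism $\ff(P)\cong\cH(Q)$ compatible with $r$. Under this identification, for $p\in P$ and $a\in\cH(Q)$,
\begin{equation}\label{eq:pstar}
p*a=p\circ a-\kappa_p\,\bK_{p}*\partial_{\tau p}a .
\end{equation}
\end{proposition}

\begin{proof}
The homomorphism $\pf\to\cH(Q)$ is surjective, and it is compatible with $r$ by Green's theorem. Pull $\varphi$ back to $\pf$. Then $\varphi(\theta_p,c)=0$ for every monomial $c\ne\theta_{\tau p}$. By \eqref{eq:phimult} and induction on $n$,
\[
\varphi(\theta_{p_1}\cdots\theta_{p_n},c)=\{\theta_{\tau p_1}\cdots\theta_{\tau p_n},c\}\prod_{j=1}^n\varphi(p_j,\tau p_j).
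\]
So the radical of the pulled back form is $\cR$. Since $\varphi$ is nondegenerate on $\cH(Q)$, this radical is also the kernel of the homomorphism.

Now apply Proposition \ref{prop:mult} to $p*a$, and move $\bK_p$ to the left by \eqref{eq:KK}. This gives
\begin{align*}
p*a&=p\circ a+v^{-\frac12(p,\tau p)}\,\bK_p*\sum v^{-(\tau p,|a_{(1)}|)}\varphi(p,a_{(2)})\,a_{(1)}\\
&=p\circ a+v^{-\frac12(p,\tau p)}\,\bK_p*\sum\varphi(p,a_{[1]})\,a_{[2]} .
\end{align*}
The last sum is $\varphi(p,\tau p)\,\partial_{\tau p}a$, and \eqref{eq:pstar} follows from \eqref{eq:adapted}.
\end{proof}

\section{$\imath$Quantum groups and $\imath$Hall algebras}
\label{sec:main}

\begin{theorem}\label{thm:whole}
Let $(Q,\tau)$ be any valued $\imath$quiver, with loops and oriented cycles allowed. Let $P$ be an adapted basis of the primitive elements of $\cH(Q)$. Then there is an algebra isomorphism
\[
\Psi:\tUi(P)\xrightarrow{\ \cong\ }\iH,\qquad B_p\mapsto p,\quad\tk_\gamma\mapsto\bK_\gamma .
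\]
In particular, $\iH$ is a right coideal subalgebra of the Drinfeld double $\tU(P)$.
\end{theorem}

\begin{proof}
Identify $\ff(P)$ with $\cH(Q)$ by Proposition \ref{prop:prim}. By Proposition \ref{prop:Xi} and \eqref{eq:Hallbasis}, the rule $\tk_\gamma\Xi(a)\mapsto\bK_\gamma*a$ defines a linear bijection $\Psi$ with $\Psi(1)=1$. Comparing \eqref{eq:kB} and \eqref{eq:BXi} with \eqref{eq:KK} and \eqref{eq:pstar}, we get
\[
\Psi(B_pu)=p*\Psi(u),\qquad\Psi(\tk_\gamma u)=\bK_\gamma*\Psi(u)\qquad(u\in\tUi(P)).
\]
Since the $B_p$ and $\tk_\gamma$ generate $\tUi(P)$, the map $\Psi$ is multiplicative.
\end{proof}

The double of $\cH(Q)$ is known to be a quantum generalized Kac-Moody algebra \cite{SV01,DX02,DLX}. So $\tUi(P)$ is an $\imath$quantum group of Borcherds type, as called for in \cite[\S1.4]{LW23}.

Let $\I_\tau$ be a set of representatives of the $\tau$-orbits in $\I$, and put $q_i=q^{d_i}$ and $\tk_i=\tk_{\alpha_i}$.

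\begin{theorem}\label{thm:KM}
Let $\tUi$ be the quasi-split universal $\imath$quantum group, at $v=\sqrt q$, of an arbitrary symmetrizable generalized Cartan matrix $C$ with a diagram involution $\tau$. Let $(Q,\tau)$ be any valued $\imath$quiver without loops that gives these data; one exists by Lemma \ref{lem:exist}. Then there is an algebra embedding $\widetilde\Psi:\tUi\to\iH$ with
\begin{align*}
B_i&\mapsto\frac{-1}{q_i-1}[S_i]\quad(i\in\I_\tau),&
B_i&\mapsto\frac{v_i}{q_i-1}[S_i]\quad(i\notin\I_\tau),\\
\tk_i&\mapsto-q_i^{-1}[\E_i]\quad(\tau i=i),&
\tk_i&\mapsto v^{-\langle\alpha_i,\alpha_{\tau i}\rangle}[\E_i]\quad(\tau i\ne i).
\end{align*}
Its image is the composition subalgebra, generated by the $[S_i]$ and $[\E_i]^{\pm1}$. If $C$ is of finite type, then $\widetilde\Psi$ is an isomorphism.
\end{theorem}

\begin{proof}
As $Q$ has no loops, $\Prim_{\alpha_i}=\C[S_i]$ and $\varphi([S_i],[S_{\tau i}])=q_i-1$. Choose $\lambda_i=\lambda_{\tau i}\in\C^\times$ with
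\[
\lambda_i^{-2}=-v^{-\frac12(\alpha_i,\alpha_{\tau i})}(q_i-1)(v_i-v_i^{-1}),
\]
and an adapted basis $P$ containing the elements $p_i=\lambda_i[S_i]$. Then $\kappa_{p_i}=(v_i-v_i^{-1})^{-1}$ by \eqref{eq:adapted}, so the $p_i$ form the Kac-Moody datum. By \eqref{eq:tri} we have $\tU(\I)\subset\tU(P)$, and hence $\tUi\subset\tUi(P)$. Theorem \ref{thm:whole} gives an embedding with $B_i\mapsto\lambda_i[S_i]$ and $\tk_i\mapsto\bK_{\alpha_i}$.

Let $b_i$ be the coefficient of $[S_i]$ in the statement. Compose this embedding with the automorphism of $\iH$ that multiplies the component of degree $\gamma$ by $\prod_i(b_i/\lambda_i)^{\gamma(i)}$. The composite $\widetilde\Psi$ sends $B_i$ to $b_i[S_i]$. By \eqref{eq:omega} it sends $\tk_i$ to
\[
b_ib_{\tau i}\lambda_i^{-2}\,\bK_{\alpha_i}=-b_ib_{\tau i}(q_i-1)(v_i-v_i^{-1})\,v^{-\langle\alpha_i,\alpha_{\tau i}\rangle}[\E_i],
\]
which is the stated value in both cases. The description of the image is then clear. In finite type the $[S_i]$ generate $\cH(Q)$ \cite{Rin90}, so $P=\{p_i\}$ and $\widetilde\Psi$ is surjective.
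\end{proof}

If $Q_1^-=\emptyset$ and all valuations are $1$, then $\langle\alpha_i,\alpha_{\tau i}\rangle=c_{i,\tau i}/2$, and all scalars in Theorem \ref{thm:KM} lie in $\mathbb Q(v)$. By Remarks \ref{rem:LW} and \ref{rem:Serre}, we recover the embedding of \cite[Theorem 5.1]{LS23}.

Let $\varsigma_i=\varsigma_{\tau i}\in\C^\times$. The $\imath$quantum group $\mathbf U^\imath_\varsigma$ is the quotient of $\tUi$ by the central elements $\tk_i-\varsigma_i$ for $\tau i=i$, and $\tk_i\tk_{\tau i}-\varsigma_i\varsigma_{\tau i}$ for $\tau i\neq i$; see \cite[Proposition 6.2]{LW22}. Their images in $\iH$ are central by \eqref{eq:KK}. The quotient of $\iH$ by these images is the \emph{reduced $\imath$Hall algebra}.

\begin{corollary}
The map $\widetilde\Psi$ induces an embedding of $\mathbf U^\imath_\varsigma$ in the reduced $\imath$Hall algebra.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:Xi} and the proof of Theorem \ref{thm:whole}, $\widetilde\Psi$ is a split injection of left modules over the algebra generated by the $\tk_i^{\pm1}$. So it stays injective after dividing by an ideal of that algebra.
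\end{proof}

\begin{corollary}
Up to isomorphism, $\iH$ depends only on $q$, the underlying valued graph of $Q$, and the action of $\tau$ on the vertices. In particular, it is independent of the orientation and of $\psi$.
\end{corollary}

\begin{proof}
We may rescale $P$ so that all $\kappa_p=1$. By construction, $\tau$ fixes each $p$ of $\tau$-invariant degree. So by Theorem \ref{thm:whole} it suffices to show that the numbers $m_\gamma=\dim\Prim_\gamma$ depend only on $q$ and the valued graph.

By Proposition \ref{prop:prim}, $\dim\cH(Q)_\gamma=m_\gamma+\dim\ff(P')_\gamma$, where $P'$ consists of the generators whose degree is smaller than $\gamma$. Hence the $m_\gamma$ are determined recursively by the form $(\cdot,\cdot)$ and the numbers $\dim\cH(Q)_\gamma$. The latter is the dimension of the space of $GL(V)$-invariant functions of $x=(x_h)$, for $V$ of dimension vector $\gamma$. Fourier transform in $x_h$ shows that it does not change when $h$ is reversed.
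\end{proof}

\begin{example}
Let $Q=(1\to2)$, with all valuations $1$, and let $\tau$ exchange the vertices. The unique arrow lies in $Q_1^-$, and the type is $\mathrm{AIII}_2$. Let $M$ be the indecomposable representation of dimension vector $\alpha_1+\alpha_2$. Then
\begin{align*}
[S_1]*[S_2]&=v^{-1}[S_1\oplus S_2]+v^{-1}(q-1)[M]+v(q-1)[\E_1],\\
[S_2]*[S_1]&=[S_1\oplus S_2]+(q-1)[\E_2].
\end{align*}
The character first appears in $[M]*[M]$, through
\[
\varphi([M],[M])=v^{-1}\sum_{g_1,g_2\in\bk^\times}\psi(g_2/g_1)=-v^{-1}(q-1).
\]
For $\{i,j\}=\{1,2\}$, formula \eqref{eq:pstar} gives the familiar relation
\[
B_i^2B_j-(v+v^{-1})B_iB_jB_i+B_jB_i^2=-(v+v^{-1})B_i\big(v^{-2}\tk_i+v\tk_j\big).
\]
\end{example}

\begin{remark}\label{rem:parity}
Odd values of $c_{i,\tau i}$ cannot be reached if $\tau$ is required to act on the category. Suppose that a $\bk$-linear autoequivalence of a finitary hereditary category exchanges two non-isomorphic simple objects $S_i$ and $S_j$. Then $\Ext^1(S_i,S_j)\cong\Ext^1(S_j,S_i)$, and hence $c_{ij}=-2\dim_{\operatorname{End}(S_i)}\Ext^1(S_i,S_j)$ is even. In our construction $\tau$ acts on $\cH(Q)$ only through the pairing $\varphi$.
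\end{remark}

\end{document}
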